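\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A short proof of $L^2$ density for random IFS]
{A short proof of the $L^2$ bound for random iterated function
systems with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Key words and phrases.} Iterated function systems,
invariant density, multiplicative noise}

\begin{abstract}
B\'ar\'any and Persson studied contractions of an interval, each followed by
a dilation about its fixed point with a factor uniformly distributed in
$[1-\eps,1+\eps]$. They showed that the invariant measure has a density with
$L^2$-norm $O(1/\sqrt{\eps})$. We give a one-page proof of their theorem,
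with weaker hypotheses and a smaller constant.

The proof rests on a pointwise estimate: a random dilation about $a$ produces
a density which is at most $(1+\eps)/(2\eps|x-a|)$. Hence two maps with
different fixed points cannot both produce a large density at the same point.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Consider contractions $f_1,\ldots,f_l$ of an interval and a probability vector
$(p_1,\ldots,p_l)$. When the images of the maps overlap, it is hard to decide
whether the invariant measure of this iterated function system (IFS) is
absolutely continuous. The transversality method gives an answer for almost
every member of suitable families, see \cite{Sol} for the linear case and
\cite{SSU} for the non-linear case.

The problem becomes more accessible if noise is added at every step. Peres,
Simon and Solomyak \cite{PSS} treated linear maps with multiplicative noise.
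B\'ar\'any and Persson \cite{BP} allowed non-linear maps, and bounded the
$L^2$-norm of the invariant density in terms of the size of the noise. They
approximate the random system by piecewise hyperbolic maps of a cube, prove
transversality of unstable cones, and estimate the SRB-measures by the method
of Tsujii \cite{Tsu}. We know of no other proof of their theorem. Here we
obtain it by a direct calculation with densities on the line.

There are two models in \cite{BP}. For the first, let
$f_i\colon[-1,1)\to[-1,1)$ be $C^1$ maps with
$0<\lambda_{i,\min}\le|f_i'|\le\lambda_{i,\max}<1$, and with fixed points
$a_i\in[-1,1]$ satisfying
\begin{equation}\label{sep}
  \delta:=\min_{i\ne j}|a_i-a_j|>0.
\end{equation}
Since the noise could move a point out of $[-1,1)$, we continue each $f_i$ to
a monotone map of $\R$, affine with slope $\pm\lambda_{i,\min}$ outside the
interval. This changes nothing for orbits that remain in $[-1,1)$. The only
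property of the maps used in the proof is that
\begin{equation}\label{lip}
  \lambda_{i,\min}|x-x'|\le|f_i(x)-f_i(x')|\le\lambda_{i,\max}|x-x'|,
  \qquad x,x'\in\R.
\end{equation}

Let $i_1,y_1,i_2,y_2,\ldots$ be independent, where $i_n=i$ with probability
$p_i$, and $y_n$ is uniform on $[1-\eps,1+\eps]$. Put
\[
  F_n(x)=y_nf_{i_n}(x)+a_{i_n}(1-y_n)=a_{i_n}+y_n\bigl(f_{i_n}(x)-a_{i_n}\bigr).
\]
We always take $\eps\in(0,1)$ so small that
$\kappa:=(1+\eps)\max_i\lambda_{i,\max}<1$. The maps $F_n$ are then
$\kappa$-Lipschitz and the values $F_n(0)$ are uniformly bounded, so
\begin{equation}\label{lim}
  Z_\eps=\lim_{n\to\infty}F_1\circ\cdots\circ F_n(0)
\end{equation}
exists. We write $\nu_\eps$ for its distribution, and $\|\nu_\eps\|_2$ for the
$L^2(\R)$-norm of the density of $\nu_\eps$.

\begin{theorem}\label{main}
Suppose that \eqref{sep} and \eqref{lip} hold, and that
\[
  \beta:=\frac{1}{1-\eps}\sum_{i=1}^l\frac{p_i^2}{\lambda_{i,\min}}<1.
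\]
Then $\nu_\eps$ is absolutely continuous with density in $L^2$, and
\[
  \|\nu_\eps\|_2^2\le\frac{1+\eps}{(1-\beta)\,\delta\,\eps}.
\]
\end{theorem}

The main theorem of \cite{BP} is the following consequence, stated there with
$32$ in place of the numerator $1$ in \eqref{bp}, and for $C^{1+\alpha}$ maps.

\begin{cor}[{\cite[Theorem 1.2]{BP}}]\label{cor}
Suppose that \eqref{sep} and \eqref{lip} hold, and that
$\sum_i p_i^2\lambda_{i,\max}/\lambda_{i,\min}^2<1$. Then for all small
$\eps>0$ the measure $\nu_\eps$ has a density in $L^2$, and
\begin{equation}\label{bp}
  \|\nu_\eps\|_2^2\le\frac{1}{(1-b)\,C_\eps''\,\eps},
\end{equation}
where
\[
  b=\sum_{i=1}^lp_i^2
    \frac{(1+\eps)\lambda_{i,\max}}{((1-\eps)\lambda_{i,\min})^2},
  \qquad
  C_\eps''=\min_{i\ne j}\frac{|a_i-a_j|-\eps(|a_i+a_j|+2)}{1-\eps^2}.
\]
\end{cor}

\begin{proof}
For small $\eps$ we have $\beta\le b<1$. Since $\delta\le2$, we also have
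$0<C_\eps''\le(\delta-2\eps)/(1-\eps^2)\le\delta/(1+\eps)$. Now apply
Theorem~\ref{main}.
\end{proof}

The choice $f_i(x)=a_i+\lambda_i(x-a_i)$ gives \cite[Corollary 1.3]{BP}.

In the second model we are given ratios $\lambda_i\in(0,1)$, and
$F_n(x)=a_{i_n}+r_n(x-a_{i_n})$. The pairs $(i_n,r_n)$ are independent, and
given $i_n=i$, the ratio $r_n$ is uniform on
$[\lambda_i-\eps,\lambda_i+\eps]\subset(0,1)$. Let
$\nu_{\underline\lambda,\eps}$ be the distribution of the limit \eqref{lim}
for these maps.

\begin{theorem}\label{second}
Suppose that \eqref{sep} holds and that
$\widetilde\beta:=\sum_ip_i^2/(\lambda_i-\eps)<1$. Then
$\nu_{\underline\lambda,\eps}$ has a density in $L^2$, and
\[
  \|\nu_{\underline\lambda,\eps}\|_2^2
  \le\frac{1}{(1-\widetilde\beta)\,D\,\eps},
  \qquad\text{where}\quad
  D=\min_{i\ne j}\frac{|a_i-a_j|}{\lambda_i+\lambda_j}.
\]
\end{theorem}

This contains \cite[Theorem 1.5]{BP}, as we check in Section~\ref{sec:second},
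and removes the assumption
$|a_i\lambda_j-a_j\lambda_i|>|\lambda_i-\lambda_j|$ made there.

Several ideas in the proof come from earlier work. Splitting a squared norm
into diagonal terms, which contract, and cross terms, which stay bounded, is
the scheme of \cite{Tsu} and \cite{BP}. It leads to an inequality of the type
introduced by Lasota and Yorke \cite{LY}. Backward iteration is standard, see
\cite{DF}. Integrating out a single multiplicative error is how the
transversality lemma of \cite{PSS} is proved. The closest argument is a remark
of Persson \cite{Per} on affine maps with additive noise: there the density is
at most $c/\eps$ and has integral one, so its $L^2$-norm is
$O(1/\sqrt\eps)$. That remark does not apply here, because the noise vanishes
at the fixed points and the density can be unbounded. What we add is the
weighted bound \eqref{point} and its use in \eqref{cross}, where it controls
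the cross terms. These two lines replace the hyperbolic system and the
transversality argument. Like the theorems of \cite{BP}, our results concern
the measure averaged over the noise, not the conditional measures studied in
\cite{PSS}.

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first estimate the effect of one map.

\begin{lemma}\label{one}
Let $f\colon\R\to\R$ be bi-Lipschitz with $|f(x)-f(x')|\ge\lambda|x-x'|$,
where $\lambda>0$, and let $a\in\R$ and $0<t<1$. Let $X$ have density
$h\in L^2$, and let $Y$ be uniform on $[1-t,1+t]$ and independent of $X$. Then
$a+Y(f(X)-a)$ has a density $g$, and
\begin{align}
  \|g\|_2^2&\le\frac{\|h\|_2^2}{(1-t)\lambda},\label{norm}\\
  |x-a|\,g(x)&\le\frac{1+t}{2t}\quad\text{for almost every }x.\label{point}
\end{align}
\end{lemma}

\begin{proof}
Condition on $Y=y$. The inverse $\psi$ of $x\mapsto a+y(f(x)-a)$ is Lipschitz
with $|\psi'|\le1/((1-t)\lambda)$. The conditional density is
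$g_y=(h\circ\psi)|\psi'|$, so
\[
  \int g_y^2\le\frac{1}{(1-t)\lambda}\int(h\circ\psi)^2|\psi'|
  =\frac{\|h\|_2^2}{(1-t)\lambda}.
\]
The density $g=\E g_Y$ satisfies $g^2\le\E g_Y^2$, and \eqref{norm} follows.

Now condition on $X$ instead. Almost surely $w=f(X)-a$ is not zero. Then
$a+Yw$ is uniform on an interval of length $2t|w|$, all of whose points satisfy
$|x-a|\le(1+t)|w|$. Thus the conditional density obeys \eqref{point}, and so
does its average $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $K=(1+\eps)/(\delta\eps)$ and $R=K/(1-\beta)$. Let $X_0$ be uniform on
$[0,1/R]$ and independent of the maps, and let
$X_n=F_1\circ\cdots\circ F_n(X_0)$. We show by induction that $X_n$ has a
density $h_n$ with $\|h_n\|_2^2\le R$. For $n=0$ there is equality.

Assume the claim for $n$. The variable $X_{n+1}$ is the image under $F_1$ of
$F_2\circ\cdots\circ F_{n+1}(X_0)$, which is independent of $F_1$ and has
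density $h_n$. Hence $h_{n+1}=\sum_ip_ig_i$, where $g_i$ is the density given by
Lemma~\ref{one} for $f=f_i$, $a=a_i$, $t=\eps$ and $h=h_n$. For $i\ne j$, the
triangle inequality and \eqref{point} give
\begin{equation}\label{cross}
  |a_i-a_j|\,g_ig_j\le|x-a_i|\,g_ig_j+|x-a_j|\,g_ig_j
  \le\frac{1+\eps}{2\eps}\,(g_j+g_i).
\end{equation}
Since $g_i$ and $g_j$ have integral one, $\int g_ig_j\le K$. Together with
\eqref{norm} this yields
\[
  \|h_{n+1}\|_2^2=\sum_ip_i^2\|g_i\|_2^2+\sum_{i\ne j}p_ip_j\int g_ig_j
  \le\beta R+K=R,
\]
which completes the induction.

Finally, $X_n\to Z_\eps$, because
$|X_n-F_1\circ\cdots\circ F_n(0)|\le\kappa^n|X_0|$. So for every continuous
$\varphi$ with compact support,
\[
  \Bigl|\int\varphi\,d\nu_\eps\Bigr|
  =\lim_{n\to\infty}\Bigl|\int\varphi\,h_n\Bigr|\le\sqrt R\,\|\varphi\|_2.
\]
By the Riesz representation theorem, $\nu_\eps$ has a density in $L^2$ of norm
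at most $\sqrt R$.
\end{proof}

\section{Proof of Theorem \ref{second}}\label{sec:second}

For the $i$th map, apply Lemma~\ref{one} with $f(x)=a_i+\lambda_i(x-a_i)$,
$a=a_i$ and $t=\eps/\lambda_i$. We obtain
\[
  \|g_i\|_2^2\le\frac{\|h\|_2^2}{\lambda_i-\eps},\qquad
  |x-a_i|\,g_i(x)\le\frac{\lambda_i+\eps}{2\eps}\le\frac{\lambda_i}{\eps}.
\]
As in \eqref{cross}, it follows that
$|a_i-a_j|\,g_ig_j\le(\lambda_ig_j+\lambda_jg_i)/\eps$, and hence
$\int g_ig_j\le1/(D\eps)$ for $i\ne j$. The proof in Section~\ref{sec:main} now
applies word for word with $K=1/(D\eps)$,
$\kappa=\max_i\lambda_i+\eps$, and $\widetilde\beta$ in place of $\beta$. \qed

\medskip

It remains to compare with \cite[Theorem 1.5]{BP}. That theorem assumes
$\sum_ip_i^2/\lambda_i<1$ and $\widetilde C>0$, and for small $\eps$ it bounds
the squared norm by $32/((1-\widetilde b)\,\sigma\widetilde C\eps)$, where
$0<\sigma<1$ and
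\[
  \widetilde b=\sum_{i=1}^lp_i^2\frac{\lambda_i+\eps}{(\lambda_i-\eps)^2},
  \qquad
  \widetilde C=\min_{i\ne j}
  \frac{|a_i\lambda_j-a_j\lambda_i|-|\lambda_i-\lambda_j|}{\lambda_i\lambda_j}.
\]
For small $\eps$ we have $\widetilde\beta\le\widetilde b<1$. Order each pair so
that $\lambda_j\le\lambda_i$. Since $|a_j|\le1$,
\[
  |a_i\lambda_j-a_j\lambda_i|-|\lambda_i-\lambda_j|\le\lambda_j|a_i-a_j|
  \le\frac{2\lambda_i\lambda_j}{\lambda_i+\lambda_j}\,|a_i-a_j|.
\]
Thus $\widetilde C\le2D$, and Theorem~\ref{second} gives the same bound with $2$
in place of $32$.

\end{document}
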